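# A short proof of the degree bounds for log canonical rings of stacky curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voight and Zureick-Brown bounded the degrees of the generators and relations of the log canonical ring of a tame stacky curve. Kobin and Zureick-Brown stated the same bounds for wild curves. We give one short proof for both cases, using only Riemann–Roch and the Koszul complex. It also bounds all higher syzygies. The sharper of the two stated bounds is false for one explicit family of wild curves. We prove it for all other curves and find the optimal bound for that family.

## 1. Introduction

A *stacky curve* $\mathcal X$ over a field $k$ is a smooth, proper, geometrically connected Deligne–Mumford stack of dimension one that contains a dense open subscheme. Let $\Delta$ be an effective divisor supported at non-stacky points. The *log canonical ring* is
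$$R=\bigoplus_{d\ge0}H^0\bigl(\mathcal X,\Omega_{\mathcal X}(\Delta)^{\otimes d}\bigr).$$

Let $X$ be the coarse curve, of genus $g$. Over $\bar k$, the canonical divisor of $\mathcal X$ is the pullback of $K_X+\sum c_iP_i$, where $P_1,\dots,P_r$ are the stacky points. The rational numbers $c_i$ are recalled in §2. Put
$$\delta=\deg\Delta,\qquad c=\sum_i\lfloor c_i\rfloor ,$$
and let $e$ be the largest denominator of the $c_i$ in lowest terms, with $e=1$ if $r=0$.

### Previous results

The main theorem of Kobin and Zureick-Brown [KZB, Theorem 1.1] makes two assertions. They assume that $\mathcal X$ is separably rooted, meaning that its stacky points have separable residue fields.

**(A)** $R$ has a presentation with generators in degrees $\le3e$ and relations in degrees $\le6e$.

**(B)** If $g+c+\delta\ge2$, these bounds improve to $\max(3,e)$ and $2\max(3,e)$.

For tame curves this is the main theorem of the memoir of Voight and Zureick-Brown [VZB], which followed work of Wagreich over $\mathbb C$ [Wag]. The proof in [VZB] uses a generalized Max Noether theorem, initial ideals of classical log curves, toric degenerations in genus zero, three inductive theorems, and many computed base cases. The argument in [KZB] invokes the tame theorem and adapts one of its inductions. Related results on section rings of $\mathbb Q$-divisors are in [OD], [LRZ] and [CFO]. I know of no earlier proof of (A) that is independent of [VZB].

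### Statement

For $N\ge1$ put $V=R_1\oplus\dots\oplus R_N$ and $S=\operatorname{Sym}V$, with the grading induced from $R$. Call a graded $S$-module $M$ **$N$-bounded** if
$$\operatorname{Tor}^S_i(M,k)_d=0\qquad\text{for all } i\ge0 \text{ and } d>(i+1)N .$$

*If $R$ is $N$-bounded, then it has a presentation with generators in degrees $\le N$ and relations in degrees $\le2N$.* Indeed, by the graded Nakayama lemma, the case $i=0$ says that $R_{\le N}$ generates $R$ as an $S$-module. Hence $R=S/J$ for a homogeneous ideal $J$. The case $i=1$ then bounds the degrees of $\operatorname{Tor}_1^S(R,k)=J/S_+J$.

Call $(\mathcal X,\Delta)$ **exceptional** if $g\ge1$, $\delta=0$, $e\ge3$, and over $\bar k$ there is exactly one wild point, whose coefficient is $1+1/e$.

**Theorem.** *Let $(\mathcal X,\Delta)$ be a log stacky curve, tame or wild.*

1. *$R$ is $3e$-bounded.*
2. *If $g+c+\delta\ge2$ and $(\mathcal X,\Delta)$ is not exceptional, then $R$ is $\max(3,e)$-bounded.*
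3. *If $(\mathcal X,\Delta)$ is exceptional, then $R$ is $(e+1)$-bounded. A minimal presentation has a generator of degree $e+1$ and a relation of degree $2e+2$.*

Part 1 gives (A) in full. Exceptional curves exist (§6), so **(B) is false as stated**. Part 2 proves (B) in every case in which it is true, and part 3 is the optimal replacement in the other cases. Tame curves and curves with $\delta>0$ are never exceptional. The correction therefore affects neither [VZB] nor the modular curves studied in [KZB].

### What is new

The main contribution is the proof. We choose one section $x$ of small degree and filter $R/xR$ by orders of vanishing at the zeros of $x$. Each piece of the filtration lives at a single point. Modulo a section that does not vanish at that point, the piece is zero in large degrees. The Koszul complex then bounds generators and relations together.

The proof uses no result of [VZB] or [KZB], no theorem of Noether–Petri type, no Gröbner bases and no machine computation. The correction to (B) and the bounds on higher syzygies also appear to be new. We do not recover the explicit Gröbner bases of [VZB].

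The ingredients are classical. Computing Koszul homology modulo nonzerodivisors is standard; see [Gr], and see [BCS] for a recent use of Artinian reduction for weighted section rings of curves. Sorting sections by order of vanishing is used in [VZB], [OD], [LRZ] and [CFO]. Lemma 2 below is a bound on the $a$-invariant of a section ring, as in [Wat].

## 2. Passing to the coarse curve

The ring $R$ and its Tor groups commute with extension of the ground field, so we assume that $k$ is algebraically closed. For a separably rooted curve, this extension splits each stacky point into points with the same coefficient. It preserves $g,\delta,e$ and cannot decrease $c$, so it preserves the hypothesis of (B).

Consider a point of $\mathcal X$ over $P\in X$, with stabilizer $G$. By the local structure of Deligne–Mumford stacks [Ol, Theorem 11.3.1], the completion of $\mathcal X$ there is $[\operatorname{Spec}k[[t]]/G]$. Here $G$ acts faithfully, and
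$$\widehat{\mathcal O}_{X,P}=k[[t]]^G=k[[u]],\qquad u=t^{|G|}\cdot(\text{unit}).$$
The coefficient of the point is
$$c_P=\frac{\operatorname{ord}_t(du/dt)}{|G|}.$$
Differentiating $u$ shows that $c_P=1-1/|G|$ if $|G|$ is invertible in $k$ (the tame case), and that $c_P\ge1$ otherwise (the wild case). A rational $d$-differential $f\,(du)^d$ is regular at this point of $\mathcal X$ exactly when $\operatorname{ord}_Pf+d\,c_P\ge0$.

For a $\mathbb Q$-divisor $F$ on $X$, write $H^i(F)=H^i(X,\mathcal O_X(\lfloor F\rfloor))$. Let $K$ be a canonical divisor of $X$. We have shown that
$$R=\bigoplus_{d\ge0}H^0(dD),\qquad D=K+B,\qquad B=\Delta+\sum c_iP_i .$$
Write $B=\sum b_PP$. The only property of $B$ that we need is this:

> Each $b_P$ is either at least $1$, or equal to $1-1/q$ for an integer $q\ge1$.

Put $E=\lfloor B\rfloor$ and $\{B\}=B-E$, so that $\deg E=c+\delta$. Let $e_P$ be the denominator of $b_P$, so that $e=\max e_P$. In this notation, "exceptional" means that $g\ge1$, $e\ge3$, $E=P$ is a single point, and $b_P=1+1/e$.

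We use the following standard consequences of Riemann–Roch [Ha, Chapter IV]:

- $H^1(F)=0$ if $\deg\lfloor F\rfloor>2g-2$.
- If $H^1(F)=0$ and $F'\ge F$, then $H^1(F')=0$.
- An integral divisor of degree $\ge2g$ is base point free, and so is $K$ when $g\ge1$.
- $H^0(K+P)=H^0(K)$ for every point $P$.

## 3. Three lemmas

**Lemma 1.** *Let $M$ be a graded $S$-module.*

*(a) If $M_d=0$ for $d>N$, then $M$ is $N$-bounded.*

*(b) An extension of $N$-bounded modules is $N$-bounded.*

*(c) If a homogeneous $z\in V$ is a nonzerodivisor on $M$, and $M/zM$ is $N$-bounded, then so is $M$.*

*Proof.* The Koszul complex exhibits $\operatorname{Tor}_i^S(M,k)$ as a subquotient of $M\otimes\bigwedge^iV$, which gives (a). The long exact sequence of Tor gives (b). For (c), note that $z$ acts as zero on Tor. The long exact sequence therefore embeds $\operatorname{Tor}_i^S(M,k)$ in $\operatorname{Tor}_i^S(M/zM,k)$. ∎

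This disposes of the degenerate cases. If $\deg D<0$, then $R=k$. If $\deg D=0$, then $R_d$ is one-dimensional when $dD$ is principal and zero otherwise. So $R$ is $k$ or a polynomial ring in one variable, and it is $N$-bounded as soon as $R_s\neq0$ for some $1\le s\le N$. Sections 4 and 5 each begin by finding such an $s$.

For the rest of this section, assume $\deg D>0$.

**Lemma 2.** *$H^1(dD)=0$ for $d\ge2$. If $E\ne0$, this also holds for $d=1$.*

*Proof.* The fractional part of $db_P$ is at most $b_P$. This is clear if $b_P\ge1$. If $b_P=1-1/q$, it holds because the fractional part is a multiple of $1/q$. Hence
$$\lfloor dD\rfloor\ge dK+(d-1)B=K+(d-1)D,$$
which has degree $>2g-2$ for $d\ge2$. For $d=1$, use $\lfloor D\rfloor=K+E$. ∎

For $0\ne f\in R_d$, let $v_P(f)\ge0$ be the coefficient of $P$ in $\operatorname{div}f+dD$. It is additive on products. An effective $\mathbb Q$-divisor $F$ defines an ideal
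$$I(F)=\bigoplus_{d\ge0}H^0(dD-F)\subseteq R .$$
A **layer at $P$** is a module $I(F)/I(F')$, where $F\ge0$ and $F'-F$ is a positive rational multiple of $P$.

**Lemma 3.** *Let $M=I(F)/I(F')$ be a layer at $P$. Suppose that integers $n\ge0$ and $m\ge1$ satisfy:*

*(i) for every $d>n$, either $H^1(dD-F')=0$ or $\lfloor dD-F\rfloor=\lfloor dD-F'\rfloor$;*

*(ii) some $z\in R_m$ has $v_P(z)=0$.*

*Then $z$ is a nonzerodivisor on $M$, and $M/zM$ vanishes in degrees $>n+m$. In particular, $M$ is $N$-bounded whenever $N\ge n+m$.*

*Condition (ii) holds if $e_P\mid m$ and $H^1(mD-F')=0$.*

*Proof.* Consider the quotient of stalks
$$T_d=\mathcal O(\lfloor dD-F\rfloor)_P\big/\mathcal O(\lfloor dD-F'\rfloor)_P .$$
There is an exact sequence
$$0\to M_d\to T_d\to H^1(dD-F'),\tag{1}$$
so (i) gives $M_d=T_d$ for $d>n$.

Since $v_P(z)=0$, the divisor $mD$ is integral near $P$, and $z$ generates its sheaf there. Multiplication by $z$ is therefore a bijection $T_d\to T_{d+m}$ for every $d$. It follows that $z$ is injective on $M$, and that $zM_d=M_{d+m}$ for $d>n$. Boundedness follows from Lemma 1(a) and (c).

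Finally, if $e_P\mid m$, then $\lfloor mD-F'\rfloor\le\lfloor mD\rfloor-P$. So $H^1(mD-F')=0$ implies $H^1(\lfloor mD\rfloor-P)=0$. Then $P$ is not a base point of $\lfloor mD\rfloor$, which gives (ii). ∎

**Reduction to layers.** Let $0\ne x\in R_s$ with $1\le s\le N$, and put $Z=\operatorname{div}x+sD$. Then $I(Z)=xR$. Choose a chain
$$0=F_0<F_1<\dots<F_l=Z$$
in which each step changes the coefficient of one point. The ideals $I(F_j)$ filter $R/xR$ by layers. By Lemma 1(b) and (c), *if these layers are $N$-bounded, then so is $R$.*

Moreover $dD-Z=(d-s)D-\operatorname{div}x$. So Lemma 2 gives, for every $F\le Z$,
$$H^1(dD-F)=0\quad\text{if } d\ge s+2,\ \text{ or if } d=s+1\text{ and }E\ne0.\tag{2}$$

## 4. The case $g+\deg E\ge2$

Let $N\ge\max(3,e)$. We prove that *$R$ is $N$-bounded unless the curve is exceptional and $N=e$.* This gives part 2 of the Theorem, the upper bound in part 3, and part 1 in the present case.

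Put $E_0=E$ if $\deg E=1$, and $E_0=0$ otherwise. The divisor $L=K+E-E_0$ is base point free, because either $\deg L\ge2g$, or $L=K$ and $g\ge1$. Choose $0\ne x\in H^0(L)\subseteq R_1$ such that $Y=\operatorname{div}x+L$ is disjoint from the support of $B$. Since $R_1\neq0$, we may assume $\deg D>0$. We have $s=1$ and
$$Z=E_0+\{B\}+Y .$$
We also have
$$H^1(dD-F)=0\qquad\text{for } d\ge2\text{ and }F\le E_0+\{B\}.\tag{3}$$
If $E\ne0$, this follows from (2). If $E=0$, it holds because $g\ge2$ and $dD-F\ge dK$.

Build the chain from $0$ to $Z$ by adding first $E_0$, then the terms of $\{B\}$ one at a time, then the points of $Y$. Lemma 3 applies to the resulting layers with the following values.

| Divisor added | $n$ | $m$ | $n+m$ |
|---|---|---|---|
| $E_0=P$ (if $E_0\neq 0$) | $1$ | $\max(2,e_P)$ | $\max(3,e_P+1)$ |
| a term $\{b_P\}P\neq0$ | $0$ | $e_P$ | $e_P$ |
| a point $P$ of $Y$ | $2$ | $1$ | $3$ |

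In the first two rows, (3) gives condition (i) for $d\ge2$. It also gives (ii), since $m\ge2$ and $e_P\mid m$. In the second row, (i) holds for $d=1$ too: the coefficient of $P$ in $F$ is an integer, so $\lfloor D-F\rfloor=\lfloor D-F'\rfloor$. In the third row, (2) gives (i), and (ii) holds because $L$ is base point free and agrees with $D$ near $P$.

Every entry in the last column is at most $N$, unless $E=P$ and $N=e=e_P\ge3$. In that case only the first layer remains to be treated.

**The remaining layer.** This layer is the ring $Q=R/I(P)$. Write $b_P=1+a/e$, with $0<a<e$ and $\gcd(a,e)=1$.

We have $Q_0=k$ and $Q_1=H^0(K+P)/H^0(K)=0$. By (1) and (3), $\dim Q_d=1$ for $d\ge2$. An element $0\ne f\in R_d$ has nonzero image in $Q$ exactly when $v_P(f)<1$, and then $v_P(f)$ is the fractional part $\{da/e\}$. Hence, for $2\le d\le e-1$,
$$Q_d\,Q_{e+1-d}\ne0\iff\Bigl\{\frac{da}e\Bigr\}+\Bigl\{\frac{(e+1-d)a}e\Bigr\}<1.\tag{4}$$

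The case $a=1$ is the exceptional one, so suppose $a\ge2$. Then $da\equiv1\pmod e$ has a solution with $2\le d\le e-1$. For this $d$, the sum in (4) is $\frac1e+\frac{a-1}e<1$. So $Q_{e+1}=Q_dQ_{e+1-d}$.

Take $z\in R_e$ as in the first row of the table, and put $C=Q/zQ$. Then $C_e=0$, and by Lemma 3, $C$ vanishes in degrees $>e+1$. Thus the algebra $C$ is generated by the image of $V'=R_1\oplus\dots\oplus R_{e-1}$, and $R_e$ acts on it as zero. Since $V=V'\oplus R_e$, the Koszul complex factors, giving
$$\operatorname{Tor}_i^S(C,k)=\bigoplus_{j=0}^i H_j\otimes\textstyle\bigwedge^{i-j}R_e,\qquad H_j=H_j\bigl(C\otimes\bigwedge^\bullet V'\bigr).$$
Here $H_0=k$. For $j\ge1$, the space $H_j$ lies in degrees at most
$$(e+1)+j(e-1)\le(j+1)e .$$
So $C$ is $e$-bounded, and by Lemma 1(c) so is $Q$. ∎

## 5. The case $g+\deg E\le1$

We must show that $R$ is $3e$-bounded. We may assume $\deg D\ge0$. All that is needed is a section of small degree.

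**Lemma 4.** *There is an $s$ with $1\le s\le e$ and $R_s\ne0$. If $\deg D>0$, it can be chosen so that either $s<e$, or $g=0$ and $s=e=2$.*

*Proof.* If $g=1$, take $s=1$. Here $E=0$, so $\deg D>0$ forces $e\ge2$.

Let $g=0$. The nonzero coefficients of $B$ lie in $[\frac12,2)$, at most one of them is $\ge1$, and their sum is at least $2$. So there are at least two of them, and $e\ge2$.

We find $B'\le B$ of degree $2$ and $s\le e$ such that $sB'$ is integral. Then $s(K+B')$ is a principal divisor on $\mathbb P^1$, so $R_s\ne0$. We also check that $s=e$ forces $s=2$ or $B=B'$. This suffices, since $B=B'$ means $\deg D=0$.

- *Two points.* The coefficients are $1-1/q$ and $1+a/q'$, where $a/q'$ is in lowest terms and $1/q\le a/q'<1$. Take $s=\lceil q'/a\rceil\le\min(q,q')$, and give $B'$ the coefficients $1-1/s$ and $1+1/s$. If $s=e$, then $s=q=q'$ and $a=1$, so $B=B'$.

- *Three points, with coefficients $1-1/q_i$, where $q_1\le q_2\le q_3=e$.* Since $\sum1/q_i\le1$, the triple $(q_1,q_2,q_3)$ is termwise at least one of $(3,3,3)$, $(2,4,4)$, $(2,3,6)$. Define $B'$ by the first of these that applies, with $s=3,4,6$ respectively. If $s=e$, the two triples coincide, so $B=B'$.

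- *Three points with a coefficient $\ge1$, or at least four points.* Take $s=2$, and give $B'$ the coefficients $(1,\frac12,\frac12)$ or $(\frac12,\frac12,\frac12,\frac12)$ respectively. ∎

We may now assume $\deg D>0$. Take any $0\ne x\in R_s$ and any chain from $0$ to $Z$, and consider one of its layers, at a point $P$. By (2), condition (i) of Lemma 3 holds with $n=s+1$.

If $s<e$, let $m$ be the least multiple of $e_P$ that exceeds $s+1$. Then (2) gives condition (ii), and
$$n+m\le2(s+1)+e_P\le3e .$$

If $g=0$ and $s=e=2$, then $2D$ is an integral divisor of positive degree on $\mathbb P^1$, so it is base point free. We may take $m=2$, and then $n+m=5\le3e$.

Every layer is therefore $3e$-bounded, and so is $R$. This completes the proof of part 1. ∎

## 6. The exceptional curves

**End of the proof of part 3.** Let the curve be exceptional, and let $R'\subseteq R$ be the subalgebra generated in degrees $\le e$.

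With $a=1$, the sum in (4) equals $(e+1)/e$ for every $2\le d\le e-1$. Also $Q_1=0$. So every product of elements of lower degree is zero in $Q_{e+1}$, whereas $Q_{e+1}\ne0$. Thus $R'_{e+1}\ne R_{e+1}$, and a minimal presentation of $R$ has a generator $w$ of degree $e+1$.

The elements $x$ and $z$ used in §4 all lie in $R'$, and each quotient $M/zM$ there vanishes in degrees $>e+1$. Hence $R$ is generated as an $R'$-module in degrees $\le e+1$, that is,
$$R=R'+R'R_{e+1}.$$
Writing $w^2$ in this form gives a relation of degree $2e+2$ that contains the monomial $w^2$.

Let $\mathfrak m$ be the ideal generated by the variables of the minimal presentation. All relations lie in $\mathfrak m^2$, so a homogeneous relation that follows from relations of lower degree lies in $\mathfrak m^3$. Our relation does not lie in $\mathfrak m^3$. So there is a minimal relation of degree $2e+2$. ∎

**An explicit counterexample to (B).** Let $k=\overline{\mathbb F}_3$, and let $\mathcal Y=[\mathbb P^1/(\mathbb Z/3)]$ for the action $y\mapsto y+1$. Its coarse space is $\mathbb P^1$ with coordinate $y^3-y$, and its only stacky point lies over $\infty$. With $t=1/y$ and $u=1/(y^3-y)$, we have
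$$u=\frac{t^3}{1-t^2},\qquad\frac{du}{dt}=\frac{2t^4}{(1-t^2)^2}.$$
So the coefficient of this point is $4/3$.

Let $X$ be an elliptic curve with origin $P$. A rational function with a simple pole at $P$ defines an étale map $U\to\mathbb P^1$ on a neighbourhood $U$ of $P$, with $P$ the only point over $\infty$. Glue $U\times_{\mathbb P^1}\mathcal Y$ to $X\setminus\{P\}$ along $U\setminus\{P\}$. The result is a stacky curve with coarse space $X$ and a single stacky point, of coefficient $4/3$.

Take $\Delta=0$. Then $g+c+\delta=2$ and $e=3$, so (B) asserts that $R$ is generated in degrees $\le3$. But
$$R_1=H^0(P)=k,\qquad R_2=H^0(2P),\qquad R_3=H^0(4P),\qquad R_4=H^0(5P),$$
and therefore
$$R_1R_3+R_2R_2\subseteq H^0(4P)\subsetneq R_4 .$$
A generator of degree $4$ is needed. For the $\mathbb Q$-divisor $\frac43P$, this generator already appears in the genus one classification of Cerchia, Franklin and O'Dorney [CFO, Theorem 1.2].

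## References

[BCS] M. Banks, J. Cobb and M. Sayrafi, *Weighted syzygies of pointed curves*, arXiv:2609.00312.

[CFO] M. Cerchia, J. Franklin and E. O'Dorney, *Section rings of $\mathbb Q$-divisors on genus 1 curves*, arXiv:2312.15128.

[Gr] M. Green, *Koszul cohomology and the geometry of projective varieties*, J. Differential Geom. 19 (1984), 125–171.

[Ha] R. Hartshorne, *Algebraic Geometry*, Graduate Texts in Mathematics 52, Springer, 1977.

[KZB] A. Kobin and D. Zureick-Brown, *Wild stacky curves and rings of mod $p$ modular forms*, arXiv:2510.08821 (October 2025).

[LRZ] A. Landesman, P. Ruhm and R. Zhang, *Spin canonical rings of log stacky curves*, arXiv:1507.02643.

[OD] E. O'Dorney, *Canonical rings of $\mathbb Q$-divisors on $\mathbb P^1$*, arXiv:1407.4660.

[Ol] M. Olsson, *Algebraic Spaces and Stacks*, AMS Colloquium Publications 62, 2016.

[VZB] J. Voight and D. Zureick-Brown, *The canonical ring of a stacky curve*, Mem. Amer. Math. Soc. 277 (2022), no. 1362.

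[Wag] P. Wagreich, *Algebras of automorphic forms with few generators*, Trans. Amer. Math. Soc. 262 (1980), 367–389.

[Wat] K. Watanabe, *Some remarks concerning Demazure's construction of normal graded rings*, Nagoya Math. J. 83 (1981), 203–211.
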